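# A short proof of the Saghin–Yang rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an irreducible hyperbolic toral automorphism with simple Lyapunov spectrum. Saghin and Yang proved that a volume-preserving perturbation $f$ with the same Lyapunov exponents is $C^{1+\varepsilon}$ conjugate to $L$. We give a short proof. Stokes' theorem, applied to the minors of $Df^n$, leads to a frame in which $Df$ equals $L$. In this frame the increments of the conjugacy obey an almost linear recurrence, from which we read off its partial derivatives. The argument uses no entropy, intermediate foliations or Journé lemma.

## 1. Introduction

A toral automorphism is *irreducible* if it has no rational invariant subspace other than $0$ and $\mathbb R^d$. A *volume* is a probability measure with a continuous positive density. We prove the main theorem of Saghin and Yang [SY, Theorem B].

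**Theorem 1.** *Let $L$ be an irreducible hyperbolic automorphism of $\mathbb T^d$ whose eigenvalues are real, simple and of distinct absolute values. Let $f$ be a $C^2$ diffeomorphism, sufficiently $C^1$-close to $L$, that preserves a volume $\mu$. If the Lyapunov exponents of $(f,\mu)$ equal those of $L$, then $f$ is conjugate to $L$ by a $C^{1+\varepsilon}$ diffeomorphism for some $\varepsilon>0$.*

### Previous work

The proof in [SY] combines entropy along expanding foliations with an induction developed for periodic data in [GG, G08, GKS11]. Gogolev, Kalinin and Sadovskaya [GKS20] shortened the entropy step and allowed pairs of complex eigenvalues. Theirs is the shortest earlier proof I know. DeWitt [D] extended the theorem to nilmanifolds and to $C^{1+\alpha}$ maps.

More recently, Kalinin and Sadovskaya [KS] proved smoothness of the conjugacy for weakly irreducible $L$, assuming that the cocycle $Df$ is continuously conjugate to $L$. Wang [W] proved global periodic data rigidity for all irreducible hyperbolic $L$. These two results assume more about $Df$ than equality of volume exponents, and they also use the induction over foliations.

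### What is new

The contribution is the proof, which has two independent steps.

1. Equality of exponents gives a Hölder frame in which $Df=L$ (Proposition 3). All directions are treated at once, without using the conjugacy or irreducibility.
2. Given such a frame, the partial derivatives of the conjugacy can be computed directly (Proposition 6). This implication is known, and is a special case of [KS, Theorem 1.9]. We prove it from Taylor's formula and two elementary lemmas.

The tools on the left below are used in both [SY] and [GKS20], even for simple real spectrum.

| Earlier proofs | This proof |
|---|---|
| Pesin's entropy formula, uniqueness of the measure of maximal entropy, subordinate partitions, Ledrappier's criterion for absolute continuity | Stokes' theorem and an averaging argument (Lemma 2) |
| Integrability of the weak and intermediate bundles, preservation of the weak foliations, smoothness of strong holonomies, Gogolev's lemma on preservation of the next foliation | A lemma on recurrences (Lemma 4) and a maximum principle (Lemma 5) |
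| Journé's lemma | Continuous partial derivatives imply $C^1$ |

The only dynamical results quoted for Theorem 1 are the three classical facts in Section 2. All three are also used in [GKS20]. Outside those facts, no invariant foliation of $f$ appears in the proof.

Several ideas have precedents. Comparing exponents with the action on homology appears in Saghin–Xia [SX]. Lemma 4 adapts Poincaré's argument for perturbed linear recurrences [Poi]. Working from the weakest direction to the strongest, and using irreducibility through the density of eigenlines, come from [GG, G08].

Section 5 shows that the same two steps give the global three-dimensional result [SY, Theorem A]. The separate theorems of [SY] on skew products are not considered here.

## 2. Notation and classical facts

After a linear change of coordinates, the torus is $\mathbb T=\mathbb R^d/\Gamma$ for a lattice $\Gamma$ of covolume one, and
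$$
L=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\qquad
|\lambda_1|>\dots>|\lambda_u|>1>|\lambda_{u+1}|>\dots>|\lambda_d|.
$$
Let $e_1,\dots,e_d$ be the coordinate vectors and $V_k=\operatorname{span}(e_1,\dots,e_k)$. Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R^d$. We write $S_n\phi=\sum_{i=0}^{n-1}\phi\circ f^i$. A *Hölder coboundary* is a function $\beta-\beta\circ f$ with $\beta$ Hölder.

**(F1) Structural stability** [KH, §18.2]. A diffeomorphism $f$ that is $C^1$-close to $L$ is Anosov and homotopic to $L$, and $f\circ g=g\circ L$ for some homeomorphism $g$.

**(F2) Persistence of the splitting** [Pe, §3.3]. If such an $f$ is $C^2$, it has Hölder continuous invariant line fields $E_1,\dots,E_d$. As $f\to L$ in $C^1$, each $E_j$ tends uniformly to $\mathbb Re_j$.

**(F3) Ergodicity and Livšic regularity** [A, Li]. A $C^2$ Anosov diffeomorphism $f$ of $\mathbb T$ preserving a volume is ergodic. If a real Hölder function $\phi$ equals $\beta-\beta\circ f$ almost everywhere for some measurable real function $\beta$, then $\phi$ is a Hölder coboundary.

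## 3. From exponents to a frame

**Lemma 2.** *Let $f$ be a $C^2$ Anosov diffeomorphism of $\mathbb T$ preserving a volume $\mu$. If $\phi$ is Hölder and*
$$
\int\phi\,d\mu=0,\qquad \sup_{n\ge0}\int e^{S_n\phi}\,d\mu<\infty,
$$
*then $\phi$ is a Hölder coboundary.*

*Proof.* Consider the bounded operator $U\psi=e^{\phi/2}\,(\psi\circ f)$ on $L^2(\mu)$. The functions $U^n1=e^{S_n\phi/2}$ are bounded in $L^2$, and their integrals are at least $1$ by Jensen's inequality. The same holds for the averages $\psi_N=\frac1N\sum_{n<N}U^n1$, and
$$
U\psi_N-\psi_N=\tfrac1N(U^N1-1)\longrightarrow0 .
$$
So a weak limit point $\psi$ of $(\psi_N)$ satisfies $U\psi=\psi$, $\psi\ge0$ and $\int\psi\,d\mu\ge1$.

The set $\{\psi>0\}$ is invariant modulo null sets, so it has full measure by ergodicity. Then $\beta=2\log\psi$ satisfies $\phi=\beta-\beta\circ f$ almost everywhere, and (F3) applies. ∎

**Proposition 3.** *Under the hypotheses of Theorem 1, even without irreducibility, there is a Hölder map $Q:\mathbb T\to GL_d(\mathbb R)$ such that*
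$$
Df(x)\,Q(x)=Q(fx)\,L. \tag{1}
$$

*Proof.* Let the $j$-th column of $P(x)$ be the vector in $E_j(x)$ whose $j$-th coordinate is $1$. Then
$$
Df(x)P(x)=P(fx)A(x),\qquad A=\operatorname{diag}(a_1,\dots,a_d). \tag{2}
$$
By (F2), $P$ and $A$ are Hölder and uniformly close to $I$ and $L$, respectively. In particular $a_j/\lambda_j>0$ and $|a_1|>\dots>|a_d|$ everywhere. The Lyapunov exponents, in decreasing order, are therefore $\int\log|a_j|\,d\mu$. The hypothesis says that $\int\log(a_j/\lambda_j)\,d\mu=0$ for every $j$.

Fix $k\in\{1,\dots,d\}$ and put
$$
K=\{1,\dots,k\},\qquad \Lambda=\lambda_1\cdots\lambda_k,\qquad \phi_k=\log(a_1\cdots a_k/\Lambda).
$$
Let $m_n(x)$ be the upper left $k\times k$ minor of $Df^n(x)$. We compute its integral and then bound it pointwise.

The forms $\omega=dx_1\wedge\dots\wedge dx_k$ and $\eta=dx_{k+1}\wedge\dots\wedge dx_d$ are closed, and $f^n$ is homotopic to $L^n$. By Stokes' theorem,
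$$
\int_{\mathbb T}m_n\,dx=\int_{\mathbb T}\big((f^n)^*\omega\big)\wedge\eta=\int_{\mathbb T}\big((L^n)^*\omega\big)\wedge\eta=\Lambda^n. \tag{3}
$$

By (2), $Df^n(x)=P(f^nx)\,A(f^{n-1}x)\cdots A(x)\,P(x)^{-1}$. The Cauchy–Binet formula gives $m_n(x)=\sum_{|J|=k}p_J\,a_J$, where
$$
p_J=\det\big(P(f^nx)_{K,J}\big)\,\det\big((P(x)^{-1})_{J,K}\big),\qquad
a_J=\prod_{i=0}^{n-1}\prod_{j\in J}a_j(f^ix).
$$
The ordering of the $|a_j|$ gives $|a_J|\le|a_K|$, and by definition $a_K=\Lambda^ne^{S_n\phi_k(x)}$. Moreover $p_K-\sum_{J\ne K}|p_J|\ge\frac12$ for all $x$ and $n$, as soon as $\sup\|P-I\|$ is below a constant depending only on $d$. Hence
$$
\Lambda^{-n}m_n\ge\tfrac12e^{S_n\phi_k}.
$$
With (3), this gives
$$
\int_{\mathbb T}e^{S_n\phi_k}\,dx\le2\qquad\text{for all }n.
$$

Since $\mu$ has bounded density, Lemma 2 shows that each $\phi_k$ is a Hölder coboundary. Setting $\phi_0=0$, we get
$$
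\log(a_k/\lambda_k)=\phi_k-\phi_{k-1}=\beta_k-\beta_k\circ f
$$
with $\beta_k$ Hölder. By (2), the map $Q=P\operatorname{diag}(e^{-\beta_1},\dots,e^{-\beta_d})$ satisfies (1). ∎

## 4. From the frame to the derivative of the conjugacy

For a continuous map $z=(z^1,\dots,z^d)$ from a compact space to $\mathbb R^d$, let $\|z^i\|$ be the supremum norm and $\|z\|=\max_i\|z^i\|$.

**Lemma 4.** *Let $z_n$ be continuous maps from a compact space to $\mathbb R^d$ such that*
$$
0<\|z_n\|\to0,\qquad \|z_{n+1}-L^{-1}z_n\|\le C\|z_n\|^2.
$$
*Then there are $j\le u$ and a continuous function $b\not\equiv0$ such that $\lambda_j^nz_n\to b\,e_j$ uniformly.*

*Proof.* Put $s_n=\|z_n\|$ and choose $j(n)$ with $\|z_n^{j(n)}\|=s_n$. If $n$ is large and $i<j=j(n)$, then
$$
\|z_{n+1}^i\|\le(|\lambda_i|^{-1}+Cs_n)s_n<(|\lambda_j|^{-1}-Cs_n)s_n\le\|z_{n+1}^j\|.
$$
Thus $j(n+1)\ge j(n)$ for large $n$, and $j(n)$ is eventually a constant $j$. From then on,
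$$
|\lambda_j|\,s_{n+1}/s_n=1+O(s_n). \tag{4}
$$
Since $s_n\to0$ and $|\lambda_j|\ne1$, this forces $|\lambda_j|>1$. The ratio test gives $\sum s_n<\infty$. Multiplying the relations (4), we see that $|\lambda_j|^ns_n$ has a finite positive limit.

So $w_n=\lambda_j^nz_n$ is bounded, does not tend to $0$ in norm, and satisfies
$$
w_{n+1}^i=(\lambda_j/\lambda_i)\,w_n^i+O(s_n)
$$
uniformly. For $i=j$ this shows that $w_n^j$ converges uniformly. For $i\ne j$, the finite number $\ell=\limsup\|w_n^i\|$ satisfies $\ell=|\lambda_j/\lambda_i|\,\ell$, so $\ell=0$. ∎

The next lemma is the only place where irreducibility is used.

**Lemma 5.** *Let $L$ be irreducible and $k\le u$. Suppose that $b:\mathbb T\times V_k\to\mathbb R$ is continuous and*
$$
b(x,v+w)=b(x,v)+b(x+v,w), \tag{5}
$$
$$
b(Lx,Lv)=\lambda_k\,b(x,v). \tag{6}
$$
*Then $b(x,v)=c\,v_k$ for a constant $c$, where $v_k$ is the $k$-th coordinate of $v$.*

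*Proof.* The closure of $\mathbb Re_k$ in $\mathbb T$ is a nontrivial $L$-invariant subtorus, so it is all of $\mathbb T$. Hence every line parallel to $e_k$ is dense.

For $t\neq0$, call $b(x,te_k)/t$ the *slope* of the segment from $x$ to $x+te_k$. By (5), the slope does not depend on orientation, and the slope of a subdivided segment is the length-weighted average of the slopes of its pieces. By (6), $L$ preserves slopes. So every slope already occurs on the compact set where $x\in\mathbb T$ and $1\le|t|\le|\lambda_k|$. There is therefore a largest slope $c$.

By maximality, every subsegment of a segment of slope $c$ has slope $c$. Applying powers of $L$, we obtain segments of slope $c$ with lengths tending to infinity. Let $x_0\in\mathbb T$ be a limit point of their midpoints. By continuity, every segment of the line $x_0+\mathbb Re_k$ has slope $c$. This line is dense, so
$$
b(x,te_k)=ct\qquad\text{for all }x\text{ and }t.
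$$

Now expand $b(x,v+te_k)$ by (5) in both orders:
$$
b(x,v)+ct=ct+b(x+te_k,v).
$$
By density again, $b(x,v)=b(v)$ does not depend on $x$. It is then continuous and additive in $v$, hence linear. For $i<k$, (6) gives $\lambda_ib(e_i)=\lambda_kb(e_i)$, so $b(e_i)=0$. ∎

**Proposition 6.** *Let $L$ be as in Theorem 1. Let $f$ be any $C^2$ diffeomorphism of $\mathbb T$, and $g$ a homeomorphism with $f\circ g=g\circ L$. Suppose that a continuous map $Q:\mathbb T\to GL_d(\mathbb R)$ satisfies (1). Then $g$ is a $C^1$ diffeomorphism, and*
$$
Dg(x)=Q(gx)\operatorname{diag}(c_1,\dots,c_d) \tag{7}
$$
*for some nonzero constants $c_k$.*

*Proof.* Lift $g$ to a homeomorphism of $\mathbb R^d$, and lift $f$ as $gLg^{-1}$. Write the increments of $g$ in the frame $Q$:
$$
z(x,v)=Q(gx)^{-1}\big(g(x+v)-g(x)\big),\qquad z_n(x,v)=z(L^{-n}x,L^{-n}v).
$$
These maps are continuous on $\mathbb T\times\mathbb R^d$ and vanish exactly when $v=0$.

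*The recurrence.* We have $g\circ L^{-1}=f^{-1}\circ g$, and the second derivatives of $f^{-1}$ are bounded. Taylor's formula gives
$$
g(L^{-1}x+L^{-1}v)-g(L^{-1}x)=D(f^{-1})(gx)\,Q(gx)\,z(x,v)+O(|z(x,v)|^2).
$$
By (1), $D(f^{-1})(gx)\,Q(gx)=Q(gL^{-1}x)\,L^{-1}$. Hence $z_1=L^{-1}z_0+O(|z_0|^2)$. Evaluating at $(L^{-n}x,L^{-n}v)$, we get
$$
z_{n+1}=L^{-1}z_n+O(|z_n|^2), \tag{8}
$$
with a constant independent of $x$, $v$ and $n$.

*Its asymptotics.* Let $X_k=\mathbb T\times\{v\in V_k:|v|\le1\}$. We prove, successively for $k=u,u-1,\dots,1$, that there is a constant $c_k$ with
$$
\lambda_k^n\,z_n(x,v)\longrightarrow c_k\,v_k\,e_k\qquad\text{uniformly on }X_k. \tag{$*_k$}
$$

Since $L^{-1}$ contracts $V_k$, we have $0<\|z_n\|\to0$ on $X_k$. By (8), Lemma 4 applies on $X_k$ and gives an index $j\le u$. In fact $j\le k$. This is clear if $k=u$. If $k<u$, then $v_{k+1}=0$ on $X_k$, so $(*_{k+1})$ gives $\lambda_{k+1}^nz_n\to0$ there. As $\lambda_j^nz_n$ has a nonzero limit, $|\lambda_j|>|\lambda_{k+1}|$.

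Consequently $\lambda_k^nz_n\to b\,e_k$ uniformly on $X_k$ for some function $b$, which is zero if $j<k$. The identity
$$
z_{n+m}(x,v)=z_n(L^{-m}x,L^{-m}v)
$$
extends this to locally uniform convergence on $\mathbb T\times V_k$. It also shows that the continuous limit $b$ satisfies (6).

For $v,w\in V_k$, the definition of $z$ gives
$$
z_n(x,v+w)=z_n(x,v)+\Big[Q(gL^{-n}x)^{-1}\,Q\big(gL^{-n}(x+v)\big)\Big]\,z_n(x+v,w).
$$
The matrix in brackets tends to $I$, because $L^{-n}v\to0$ and $Q\circ g$ is uniformly continuous. Multiplying by $\lambda_k^n$ and passing to the limit gives (5). Lemma 5 now proves $(*_k)$.

*The partial derivatives.* Let $k\le u$. Write a small $s\ne0$ as $s=\lambda_k^{-n}t$ with $|\lambda_k|^{-1}<|t|\le1$. Then $n\to\infty$ as $s\to0$, and the uniform convergence in $(*_k)$ gives
$$
\frac{z(x,se_k)}{s}=\frac{\lambda_k^n\,z_n(L^nx,te_k)}{t}\longrightarrow c_ke_k .
$$
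In other words, $\partial_kg(x)=c_k\,Q(gx)e_k$ for every $x$.

The pair $(f^{-1},L^{-1})$ satisfies the hypotheses with the same $g$ and $Q$. Applying the argument to it, with the coordinates in reverse order, gives the same formula for $k>u$.

All partial derivatives of $g$ thus exist and are continuous, so $g$ is $C^1$ and (7) holds. No $c_k$ vanishes, since otherwise $g$ would be constant on lines parallel to $e_k$. So $Dg$ is invertible and $g$ is a diffeomorphism. ∎

**Proof of Theorem 1.** Take $g$ from (F1) and the Hölder map $Q$ from Proposition 3. By Proposition 6, $g$ is a $C^1$ diffeomorphism satisfying (7). Therefore $Dg$ and $D(g^{-1})=\operatorname{diag}(c_1,\dots,c_d)^{-1}Q^{-1}$ are Hölder. ∎

## 5. Complement: the global theorem in dimension three

Lemma 2 and Proposition 6 do not require $f$ to be close to $L$. They also give [SY, Theorem A]. As in [SY], this relies on the known geometry of partially hyperbolic maps of $\mathbb T^3$ and on a bootstrap to $C^\infty$.

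**Theorem 7.** *Let $L$ be a hyperbolic automorphism of $\mathbb T^3$ with real eigenvalues of distinct absolute values. Let $f$ be a $C^\infty$ volume-preserving Anosov diffeomorphism that is partially hyperbolic, isotopic to $L$, and has the same Lyapunov exponents as $L$. Then $f$ is $C^\infty$ conjugate to $L$.*

For this theorem only, we quote the following facts.

- **(a)** There is a homeomorphism $g$ homotopic to the identity with $f\circ g=g\circ L$ (Franks–Manning; see [KH, §18.6]).
- **(b)** The strong unstable, center and strong stable line fields $E_1,E_2,E_3$ are Hölder. In a foliation box for either strong foliation, the conditional measures of volume have uniformly bounded densities with respect to arc length [BP, Pe].
- **(c)** The strong foliations are quasi-isometric: every arc $\gamma$ in a lifted leaf satisfies $\operatorname{length}\gamma\le C(1+\operatorname{diam}\gamma)$. This is [HP, Theorem 3.5], whose hypothesis holds because $L$ is hyperbolic [Pot, Proposition A.1].
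- **(d)** A $C^{1+\varepsilon}$ diffeomorphism conjugating an irreducible hyperbolic automorphism to a $C^\infty$ diffeomorphism is $C^\infty$ ([KSW], extending [G17]).

*Proof.* Pass to the cover $\mathbb R^3/2\Gamma$, on which the three line fields are orientable, and replace $f$ and $L$ by their squares. Take unit vector fields along the $E_j$ as the columns of $P$. Then (2) holds with $a_j>0$ and $\lambda_j>0$. Domination orders the exponents, so $\int\log(a_j/\lambda_j)\,d\mu=0$ for each $j$.

Put $\phi=\log(a_1/\lambda_1)$. On $\mathbb R^3$ we have $f^n=gL^ng^{-1}$, and $g-\mathrm{id}$ is bounded. So $\operatorname{diam}f^n\gamma\le C'\lambda_1^n$ for every strong unstable arc $\gamma$ of length at most $1$. By (c),
$$
\int_\gamma e^{S_n\phi}\,d\ell=\lambda_1^{-n}\operatorname{length}(f^n\gamma)\le C''.
$$
Covering the torus by finitely many foliation boxes and using (b), we get $\sup_n\int e^{S_n\phi}d\mu<\infty$. By Lemma 2, $\log(a_1/\lambda_1)$ is a Hölder coboundary. The same argument for $f^{-1}$ handles $\log(a_3/\lambda_3)$.

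Let $\rho$ be the density of $\mu$ multiplied by $|\det P|$. Invariance of $\mu$ and (2) give $a_1a_2a_3=\rho/(\rho\circ f)$, so $\log(a_1a_2a_3)$ is a Hölder coboundary by (F3). Since $\lambda_1\lambda_2\lambda_3=1$, so is $\log(a_2/\lambda_2)$. Rescaling the columns of $P$ as in Proposition 3 gives a Hölder solution of (1).

Every hyperbolic automorphism of a three-torus is irreducible, because a reducible characteristic polynomial would have a root $\pm1$. Proposition 6 therefore shows that $g$ is a $C^{1+\varepsilon}$ diffeomorphism. By (d), it is $C^\infty$. ∎
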